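\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\MC}{{\mathcal M}{\mathcal C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
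\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{{\mathbf R}\!\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cart}{\operatorname{cart}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\md}{\operatorname{mod}}

\title[Deformation theory of objects: local quotient structure]
{Deformation theory of objects in derived categories: local quotient structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the deformations of an object in a derived category can be
described by an action of a linear group. We find an obstruction, which is
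a positivity condition in the Grothendieck group. It shows that on every
smooth complete variety of positive dimension the moduli stack of complexes
fails to be \'etale locally a quotient stack. On $\bbP^1$ this happens at a
smooth point, in every characteristic. For tilts of module categories we
prove that there is no other obstruction. As applications we characterize
Dynkin quivers and projective smooth toric varieties by the local structure
of their moduli stacks.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The familiar deformation problems of algebraic geometry have finite
dimensional local models: one takes the solutions of some equations and
divides by a linear group. For a coherent sheaf on a projective scheme the
model is a Quot scheme with an action of $\GL_N$. For a finite dimensional
module it is a scheme of representations. In the language of Goldman and
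Millson \cite{GM}, the infinitesimal analogue is a DG Lie algebra $\fg$
without negative components and with $\dim\fg^0<\infty$.

Alper, Hall and Rydh \cite{AHR} proved that such a model exists \'etale
locally on any quasi-separated algebraic stack of finite type with affine
stabilizers, at any point whose stabilizer is linearly reductive. For other
points they leave open whether there is an \'etale neighborhood which is a
quotient by $\GL_N$ \cite[1.2]{AHR}. Rydh \cite[Section 2]{Ry} asked whether
every quasi-compact stack with quasi-affine diagonal is \'etale locally a
quotient of a quasi-affine scheme by $\GL_N$.

We consider this problem for objects of derived categories. Efimov, Lunts
and Orlov \cite{ELO} showed that, under suitable boundedness assumptions,
the deformation pseudo-functor $\Def(E)$ of an object $E$ is the
Maurer-Cartan pseudo-functor of the DG algebra $\RHom(E,E)$. Their groupoid
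differs from that of \cite{GM} in one respect: gauge transformations are
taken modulo homotopies, so it is not presented as a quotient by a group. If
$E$ has no negative self-extensions, then it is a point of an algebraic
stack $\fM$ \cite{Li}, \cite{TV}. One might then expect the homotopies to
disappear in a better finite dimensional model. We show that in general they
do not.

More precisely, let $k$ be an algebraically closed field of any
characteristic, and consider on $\bbP^1_k$ the complex
$$E=\big(\cO\oplus\cO(1)\oplus\cO_0\oplus\cO_\infty[-1]\big)^{\oplus 2}.$$
It has $\Ext^i(E,E)=0$ for $i\neq 0,1$, so it is a smooth point of $\fM$. We
prove that its deformation pseudo-functor is not equivalent to that of a
point of any quotient stack (Corollary \ref{P1}). Hence both questions above
have a negative answer, even for smooth stacks. Similar complexes exist on
every smooth complete variety of positive dimension (Theorem
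\ref{varieties}).

The reason is numerical. A vector bundle on the deformation groupoid of $E$
assigns to each direct summand $A\oplus A$ of $E$ a nonnegative integer: the
Dynkin index of the group $\SL_2$ which mixes the two copies of $A$. Our
main technical result says that this index is additive in exact triangles
(Theorem \ref{additivity}). It must therefore vanish on objects of class
zero. There are no nonzero sheaves of class zero on a projective scheme, but
there are such objects in the hearts of other t-structures, for example
$\cO_0\oplus\cO_\infty[-1]$.

We also prove a converse. Let $\cH$ be any tilt of the category of modules
over a finite dimensional algebra of finite global dimension. Then $\fM$ is
locally a quotient stack at all objects of $\cH$ if and only if $\cH$ has no
nonzero object of class zero. Moreover the Zariski, \'etale and
infinitesimal forms of this property coincide (Theorem \ref{criterion}). We
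do not claim a converse for arbitrary hearts.

There are two applications. The stack of complexes of representations of a
connected acyclic quiver is \'etale locally a quotient exactly when the
quiver is Dynkin (Theorem \ref{dynkin}). The stack of coherent {\it sheaves}
on a smooth complete toric variety is \'etale locally a quotient exactly
when the variety is projective (Theorem \ref{toric}).

Let us compare this with earlier examples. Those of Alper \cite{Al} and Doan
\cite{Do} show that a nonreductive automorphism group need not act on a
versal deformation. They do not exclude a quotient by a larger group. The
stacks of \cite{EHKV} are not global quotients, but they are quotients
\'etale locally. Conrad \cite{Co} asked whether smooth affine group schemes
over the dual numbers are linear. We recall that a counterexample in
characteristic zero, a Heisenberg extension of ${\mathbb G}_a^2$ by
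${\mathbb G}_m$, was posted in reply. Its classifying stack is not \'etale
locally a quotient, but it is nonreduced. For our smooth example we claim
only that the diagonal is quasi-affine, so we do not address Totaro's
question \cite[Question 2]{To} on smooth stacks with affine diagonal.

Part 1 contains the definitions and the standard facts that we use. The
obstruction and its converse are in Part 2.

\part{Preliminaries}

\section{Deformation pseudo-functors and moduli of objects}

The field $k$ is algebraically closed, of arbitrary characteristic, and
$\otimes$ is taken over $k$. We write $\cart$ for the category of
commutative local artinian $k$-algebras with residue field $k$. The maximal
ideal of a local ring is denoted by $m$.

\subsection{Pseudo-functors $\Def_{\cl}$ and $\MC_{\cl}$}
Let $\cA$ be a DG category, let $D(\cA)$ be the derived category of right DG
$\cA$-modules, and let $E\in D(\cA)$. For $R\in\cart$ the groupoid
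$\Def_R(E)$ consists of pairs $(S,\sigma)$, where $S\in D(\cA\otimes R)$ and
$\sigma:S\otimes^{\mathbf L}_Rk\to E$ is an isomorphism. Its morphisms are
the isomorphisms in $D(\cA\otimes R)$ compatible with $\sigma$. These
groupoids form the pseudo-functor
$$\Def_{\cl}(E):\cart\to{\bf Gpd}$$
of \cite[Section 10]{ELO}. The automorphism group of the trivial deformation
$E\otimes R$ is $1+\Hom_{D(\cA)}(E,E)\otimes m$.

For a DG algebra $\cB$ the groupoid $\MC_R(\cB)$ has as objects the
solutions $\alpha\in\cB^1\otimes m$ of $d\alpha+\alpha^2=0$. Its morphisms
are gauge transformations in $1+\cB^0\otimes m$, modulo homotopies in
$\cB^{-1}\otimes m$. The resulting pseudo-functor on $\cart$ is denoted by
$\MC_{\cl}(\cB)$.

\begin{theo}[{\cite[Proposition 6.1, Theorems 8.1 and 11.6]{ELO}}]
\label{elo}
a) Quasi-isomorphic DG algebras have equivalent pseudo-functors $\MC_{\cl}$.

b) If $\Ext^{-1}(E,E)=0$ and $E$ is quasi-isomorphic to a bounded above
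h-projective DG module $P$, then $\Def_{\cl}(E)\simeq\MC_{\cl}(\End(P))$.
\end{theo}

\subsection{The stack $\fM$}
Whenever we speak of the stack $\fM$, we assume that $\cA$ is a smooth and
proper DG algebra. We need two cases. In the first, the category of perfect
$\cA$-modules is $D^b(X)$ for a smooth complete variety $X$. In the second,
it is $D^b(\md\Lambda)$ for a finite dimensional algebra $\Lambda$ of finite
global dimension.

For a commutative algebra $R$ let $\fM(R)$ be the groupoid of perfect
objects of $D(\cA\otimes R)$ whose fibers have no negative self-extensions.
Then $\fM$ is an algebraic stack locally of finite type over $k$, and it is
smooth at every point $E$ with $\Ext^2(E,E)=0$ (\cite{Li}, \cite[Section
3]{TV}). In the first case the stack $\Coh(X)$ of coherent sheaves is open
in $\fM$.

For a $k$-point $x$ of an algebraic stack $\cX$ we denote by $\Def(\cX,x)$
the pseudo-functor which sends $R\in\cart$ to the fiber of
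$\cX(R)\to\cX(k)$ over $x$.

\begin{lemma}\label{stack}
a) $\Def(\fM,E)=\Def_{\cl}(E)$ for every $E\in\fM(k)$.

b) The diagonal of $\fM$ is quasi-affine, and that of $\Coh(X)$ is affine.
\end{lemma}

\begin{proof}
a) We must check that a deformation $S$ of $E$ over $R\in\cart$ is perfect,
that is, compact. If a DG module $N$ is killed by $m$, then
$\RHom(S,N)=\RHom_{\cA}(E,N)$. Every $N$ has the finite filtration by the
submodules $Nm^i$, and this filtration commutes with direct sums. Hence
$\RHom(S,-)$ commutes with direct sums.

b) Let $\cE,\cE'\in\fM(R)$ with $R$ of finite type. Let $\Omega$ be the open
subset of $\operatorname{Spec}R$ where the fibers of $\cE$ and $\cE'$ have
no negative extensions in either direction. The functor of isomorphisms from
$\cE$ to $\cE'$ lies over $\Omega$. Locally on $\Omega$, each of the four
complexes $\RHom$ between these two objects is represented by a complex of
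vector bundles in nonnegative degrees. So the four functors $\Hom$ are
affine over $\Omega$, and the functor of isomorphisms is closed in
$\Hom(\cE,\cE')\times_\Omega\Hom(\cE',\cE)$. For sheaves we have
$\Omega=\operatorname{Spec}R$.
\end{proof}

\section{Linear pseudo-functors}

Let $F:\cart\to{\bf Gpd}$ be a pseudo-functor such that $F(k)$ is equivalent
to a point. Each groupoid $F(R)$ then has a trivial object, induced from
$F(k)$. We denote by $\Inf(F)$ the automorphism group of the trivial object
over $k[\epsilon]/(\epsilon^2)$. Thus
$\Inf(\Def_{\cl}(E))=\Hom_{D(\cA)}(E,E)$.

For a finite dimensional vector space $W$ we identify $\Def_R(W)$ with the
groupoid of free $R$-modules $M$ equipped with an isomorphism $M/mM\simeq
W$.

\begin{defi}
A representation of $F$ on $W$ is a morphism of pseudo-functors
$V:F\to\Def_{\cl}(W)$. It is faithful if the induced map $\Inf(F)\to\End(W)$
is injective. We call $F$ linear if it has a faithful representation.
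\end{defi}

In other words, a representation is a vector bundle on $F$. The term
``linear'' is used as for groups. Linearity is preserved by equivalences of
pseudo-functors.

\begin{defi}
A quotient stack is a stack $[Z/\GL_N]$, where $Z$ is an algebraic space.
Let $\cX$ be an algebraic stack locally of finite type over $k$. It is
Zariski (resp. \'etale) locally a quotient at $x\in\cX(k)$ if $x$ lies in
the image of an open embedding (resp. an \'etale morphism) $\cY\to\cX$,
where $\cY$ is a quotient stack.
\end{defi}

The \'etale morphism need not be representable. Note that a quotient by any
linear algebraic group is a quotient stack. The next proposition shows that
linearity follows from each of the usual kinds of finite dimensional model.

\begin{prop}\label{linear}
The following pseudo-functors are linear:

a) $\Def(\cX,x)$, if $\cX$ is \'etale locally a quotient at $x$;

b) $\MC_{\cl}(\cC)$, if $\cC$ is a DG algebra with $\cC^{-1}=0$ and
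$\dim\cC^0<\infty$;

c) in characteristic zero, the pseudo-functor of \cite{GM} given by the
action of $\exp(\fg^0\otimes m)$ on the Maurer-Cartan elements of
$\fg\otimes m$, if $\fg$ is a DG Lie algebra with $\dim\fg^0<\infty$.
\end{prop}

\begin{proof}
a) Let $\cY=[Z/\GL_N]\to\cX$ be \'etale, and choose $y\in\cY(k)$ over $x$.
Then $\Def(\cY,y)\simeq\Def(\cX,x)$. The morphism $\cY\to B\GL_N$ gives a
representation of $\Def(\cY,y)$. This morphism is representable, hence
injective on automorphism groups.

b) There are no homotopies. So we may send every object over $R$ to
$\cC^0\otimes R$ and let the gauge group act by left multiplication.

c) Argue as in b), with a faithful representation of $\fg^0$ given by Ado's
theorem.
\end{proof}

In the other direction we will use the following standard construction.

\begin{prop}\label{frame}
Let $E\in\fM(k)$. Assume that there is a perfect object $P$ such that
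$\RHom(P,E)$ has cohomology only in degree zero and the map
$$\Hom(E,E)\to\End_k(\Hom(P,E))$$
is injective. Then $\fM$ is Zariski locally a quotient at $E$.
\end{prop}

\begin{proof}
Let $\cE$ be the universal object. On an open neighborhood of $E$ the
perfect complex $\cV=\RHom(P,\cE)$ is a vector bundle of constant rank. Let
$K$ be the fiber of the morphism of perfect complexes
$\RHom(\cE,\cE)\to{\mathcal E}nd(\cV)$. At a geometric point $E'$, the group
$H^0$ of the restriction of $K$ is the kernel of the action of $\Hom(E',E')$
on $\Hom(P,E')$. By semicontinuity it vanishes on a quasi-compact open
neighborhood of $E$. There all stabilizers act faithfully on the fibers of
$\cV$. Hence the frame bundle of $\cV$ is an algebraic space \cite[Lemma
2.12]{EHKV}.
\end{proof}

Finally we recall a fact about formal groups. For an algebraic group $G$ and
$Q\in\cart$, let $\hat G(Q)$ be the kernel of $G(Q)\to G(k)$. A
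representation of $\hat G$ on a finite dimensional space $M$ is a $Q$-linear
action of $\hat G(Q)$ on $M\otimes Q$ which is natural in $Q$. This is the
same as a module structure over the algebra of distributions of $G$.

\begin{theo}[{\cite{Su}, \cite[II.1.20]{Ja}}]\label{integrable}
Let $G$ be a product of finitely many copies of $\SL_2$. Restriction is an
equivalence from finite dimensional algebraic representations of $G$ to
finite dimensional representations of $\hat G$.
\end{theo}

In characteristic zero this is the classical correspondence between $G$ and
its Lie algebra.

\part{Local quotient structure}

\section{The index of a direct summand}\label{sec-index}

In this section and the next, $\cA$ is an arbitrary DG category. Put
$U=k^2$. We fix an object of $D(\cA)$ with a decomposition
\begin{equation}\label{decomposition}
E=(A_1\otimes U)\oplus\dots\oplus(A_n\otimes U)\oplus E'
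\end{equation}
and a representation $V:\Def_{\cl}(E)\to\Def_{\cl}(W)$. The objects $A_i$
may be decomposable, zero, or isomorphic to each other. For a subset
$I\subset\{1,\dots,n\}$ put $A_I=\bigoplus_{i\in I}A_i$.

Let $G=\SL(U)^n$. The group $\hat G(Q)$ acts on the trivial deformation
$E\otimes Q$, the $i$-th factor acting on $A_i\otimes U$. Applying $V$ and
Theorem \ref{integrable}, we get an algebraic representation of $G$ on $W$.

\begin{defi}
Denote by $W_I$ the space $W$ with the action of $\SL(U)$ embedded
diagonally in the factors indexed by $I$. Let $w_1,\dots,w_{\dim W}$ be the
weights of the torus $\{\diag(s,s^{-1})\}$ on $W_I$. The index of $I$ is
$$\nu(I)=w_1^2+\dots+w_{\dim W}^2\in\bbZ_{\geq0}.$$
We write $\nu(i)$ for $\nu(\{i\})$.
\end{defi}

Up to normalization, this is the Dynkin index of $W_I$.

\begin{lemma}\label{index}
a) $\nu(I)=\sum_{i\in I}\nu(i)$.

b) If $V$ is faithful and $A_i\neq0$, then $\nu(i)>0$.
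\end{lemma}

\begin{proof}
a) Let $\mu=(\mu_1,\dots,\mu_n)$ run over the weights of the diagonal torus
of $G$ on $W$, with multiplicities. Then
$\nu(I)=\sum_\mu(\sum_{i\in I}\mu_i)^2$. The Weyl group of the $i$-th factor
changes the sign of $\mu_i$ and fixes the other coordinates. Therefore
$\sum_\mu\mu_i\mu_j=0$ for $i\neq j$.

b) Suppose that $\nu(i)=0$. Then all weights of the $i$-th factor are zero,
so this factor acts trivially on $W$. The nonzero subspace
$\id_{A_i}\otimes\mathfrak{sl}(U)$ of $\Inf(\Def_{\cl}(E))$ then acts by
zero, and $V$ is not faithful.
\end{proof}

\begin{example}
Let $E$ be a coherent sheaf on a smooth projective variety. Let $V$ send a
deformation $S$ to $H^0(S(N))$, where $N$ is large. Then $\nu(i)$ is twice
the value at $N$ of the Hilbert polynomial of $A_i$.
\end{example}

\section{Additivity theorem}

In the last example the index is additive because $V$ comes from an exact
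functor. A general representation is defined only on deformations of $E$ and
on their isomorphisms. Nevertheless additivity still holds.

\begin{theo}\label{additivity}
Let $I',I'',J$ be pairwise disjoint, possibly empty, subsets of
$\{1,\dots,n\}$. Assume that there is an exact triangle
$$A_{I'}\to A_J\to A_{I''}\to A_{I'}[1]$$
in $D(\cA)$. Then $\nu(J)=\nu(I')+\nu(I'')$.
\end{theo}

\begin{proof}
Put $I=I'\cup I''$. By Lemma \ref{index}a) it is enough to show that $W_I$
and $W_J$ have the same weights, counted with multiplicities. We will deform
$A_I$ to $A_J$ and compare the two copies of $\SL(U)$ along this
deformation.

\medskip

\noindent{\bf The family.} Choose h-projective DG modules $A$ and $C$
representing $A_{I'}$ and $A_{I''}$. There is a closed morphism $\xi:C\to A$
of degree one such that $A_J$ is represented by the graded module $A\oplus
C$ with differential
$\left(\begin{smallmatrix}d_A&\xi\\0&d_C\end{smallmatrix}\right)$. Let $B_1$
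and $B_2$ be the graded module $(A\oplus C)\otimes k[t]$ with the respective
differentials
$$d_1=\begin{pmatrix}d_A&t\xi\\0&d_C\end{pmatrix},\qquad
d_2=\begin{pmatrix}d_A&\xi\\0&d_C\end{pmatrix}.$$
Both are h-projective over $\cA\otimes k[t]$. Their fibers at $t=0$ are
$A_I$ and $A_J$. The maps
$$\varphi=\begin{pmatrix}t&0\\0&1\end{pmatrix}:B_2\to B_1,\qquad
\psi=\begin{pmatrix}1&0\\0&t\end{pmatrix}:B_1\to B_2$$
are closed of degree zero. If $e_1,e_2$ are the two projectors of $B_1\oplus
B_2$, then
\begin{equation}\label{relations}
\varphi=e_1\varphi e_2,\qquad\psi=e_2\psi e_1,\qquad
\varphi\psi=te_1,\qquad\psi\varphi=te_2.
\end{equation}
Let $H_0$ be the $k[t]$-algebra with basis $e_1,e_2,\varphi,\psi$, in which
$e_1,e_2$ are orthogonal idempotents with sum $1$ and (\ref{relations})
holds. The algebra $H=H_0\otimes\End(U)$ acts on $(B_1\oplus B_2)\otimes U$
by closed endomorphisms of degree zero.

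Choose an h-projective representative $E''$ for the sum of the remaining
summands in (\ref{decomposition}), and put
$$\cE=\big((B_1\oplus B_2)\otimes U\big)\oplus(E''\otimes k[t]).$$
Its fiber at $t=0$ is identified with $E$ in $D(\cA)$. Hence every
$R\in\cart$ with a chosen element $t\in m$ gives an object
$\cE_R=\cE\otimes_{k[t]}R$ of $\Def_R(E)$. The group
$$\Gamma(R)=1+H\otimes_{k[t]}m$$
acts on $\cE_R$ by automorphisms in $\Def_R(E)$, trivially on the summand
$E''\otimes R$. This action is compatible with base change.

For $x,y\in\End(U)\otimes m$ and $a,b\in1+\End(U)\otimes m$ we have the
following elements of $\Gamma(R)$:
$$u(x)=1+\varphi\otimes x,\qquad v(y)=1+\psi\otimes y,\qquad
\langle a,b\rangle=e_1\otimes a+e_2\otimes b.$$

\medskip

\noindent{\bf The characteristic polynomial.} For $g\in\Gamma(R)$ put
$$\chi(g)=\det\big(\lambda-V(g)\big)\in R[\lambda],$$
the determinant being taken on the free $R$-module $V(\cE_R)$. This function
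is invariant under conjugation and commutes with base change. By passing to
the limit, we define $\Gamma(R)$ and $\chi$ for every complete local
noetherian $k$-algebra $R$ with residue field $k$ and an element $t\in m$.
Both properties persist.

\medskip

\noindent{\bf Values on the tori.} Let $\zeta\in1+m$ and
$z=\diag(\zeta,\zeta^{-1})$. We claim that
\begin{equation}\label{torus}
\chi(\langle z,1\rangle)=\prod_w(\lambda-\zeta^w),\qquad
\chi(\langle1,z\rangle)=\prod_{w'}(\lambda-\zeta^{w'}),
\end{equation}
where $w$ and $w'$ run over the weights of $W_I$ and $W_J$ respectively.

We may assume that $R$ is artinian. Put $M=V(\cE_R)$. For $Q\in\cart$ the
homomorphism
$$\widehat{\SL}(U)(Q)\to\Gamma(R\otimes Q),\qquad a\mapsto\langle
a,1\rangle$$
defines an $(R\otimes Q)$-linear action on $V(\cE_{R\otimes Q})=M\otimes Q$.
The space $M$ is finite dimensional over $k$. So by Theorem \ref{integrable}
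it is an algebraic representation of $\SL(U)$, on which $R$ acts by
endomorphisms. Its weight spaces $M_w$ are direct summands of a free
$R$-module, hence are free. Base change along $R\to k$ shows that $M/mM=W_I$
as representations. So the rank of $M_w$ is the multiplicity of $w$ in
$W_I$.

Now take $Q=R$ and change the base along the multiplication $R\otimes R\to
R$. We see that $\langle z,1\rangle$ acts on $M_w$ by $\zeta^w$. This proves
the first formula, and the second is proved in the same way.

\medskip

\noindent{\bf Unipotent factors.} We claim that for $g=\langle a,b\rangle$
and any $y\in\End(U)\otimes m$ one has
\begin{equation}\label{unipotent}
\chi(v(y)g)=\chi(g).
\end{equation}
Let $Y$ be a $2\times2$ matrix of formal variables, and put
$f(Y)=\chi(v(Y)g)\in R[[Y]][\lambda]$. Let $\gamma$ be one more formal
variable. Conjugation by $\langle1,1+\gamma\rangle$ fixes $g$ and sends
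$v(Y)$ to $v((1+\gamma)Y)$. Hence $f((1+\gamma)Y)=f(Y)$. If $f_i$ is the
part of $f$ of degree $i$ in $Y$, this says that
$$\big((1+\gamma)^i-1\big)f_i=0.$$
For $i>0$ the coefficient of $\gamma^i$ on the left is $f_i$, so $f_i=0$.
Substituting $y$ for $Y$ we obtain (\ref{unipotent}).

\medskip

\noindent{\bf Comparison.} Take $R=k[[t,\beta]]$ and put
$$\zeta=1+t\beta^2,\qquad z=\diag(\zeta,\zeta^{-1}),\qquad
x=\diag(\beta,-\beta\zeta^{-1}).$$
Then $z=1+t\beta x$ and $xz=zx$. In $\Gamma(R)$ we have the identity
$$u(x)\,v(\beta)\,\langle1,z\rangle=v(\beta z^{-1})\,\langle
z,1\rangle\,u(x).$$
Indeed, by (\ref{relations}) both sides are equal to $\langle
z,z\rangle+\varphi\otimes xz+\psi\otimes\beta$. Thus
$v(\beta)\langle1,z\rangle$ is conjugate to $v(\beta z^{-1})\langle
z,1\rangle$. By (\ref{unipotent}) and (\ref{torus}) we get
$$\prod_{w'}(\lambda-\zeta^{w'})=\prod_w(\lambda-\zeta^w).$$
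The ring $R$ is a domain, and $\zeta$ has infinite order in $R^\times$ in
every characteristic. Hence the two collections of weights coincide.
\end{proof}

\begin{remark}
The units of $H$ form a parahoric group scheme with generic fiber $\GL_4$,
and the two copies of $\SL(U)$ are conjugate in that fiber. The conjugating
element does not extend to $t=0$, and $V$ is not defined for $t\neq0$. The
last identity of the proof serves as an infinitesimal substitute for it.
\end{remark}

\section{Implications of the additivity theorem}

\subsection{Objects of class zero}
Let $\cS$ be a set of objects of $D(\cA)$. Denote by $K(\cS)$ the abelian
group generated by the isomorphism classes of objects of $\cS$, with a
relation $[Y]=[X]+[Z]$ for every exact triangle $X\to Y\to Z\to X[1]$ with
$X,Y,Z\in\cS$.

\begin{theo}\label{obstruction}
Let $\cA$ be any DG category. Assume that $[S_1]+\dots+[S_r]=0$ in $K(\cS)$,
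where $r\geq1$ and the objects $S_p\in\cS$ are nonzero. Then there is a
finite direct sum $E_0$ of objects of $\cS$ with the following property: if
$E_0$ is a direct summand of $E$, then $\Def_{\cl}(E)$ is not linear.
\end{theo}

\begin{proof}
In the free abelian group on isomorphism classes we have
$$\sum_{p=1}^r[S_p]=\sum_{q=1}^s\pm\big([Y_q]-[X_q]-[Z_q]\big)$$
for some exact triangles $X_q\to Y_q\to Z_q\to X_q[1]$ with terms in $\cS$.
Let $A_1,\dots,A_n$ be the list
$$S_1,\dots,S_r,X_1,Y_1,Z_1,\dots,X_s,Y_s,Z_s,$$
with all repetitions kept. Put $E_0=\bigoplus_iA_i\otimes U$.

Let $E=E_0\oplus E'$ and let $V$ be a representation of $\Def_{\cl}(E)$. By
Theorem \ref{additivity} with $I''=\emptyset$, the index $\nu(i)$ depends
only on the isomorphism class of $A_i$. So $\nu$ extends to a homomorphism
on the free abelian group generated by these classes. By the same theorem it
vanishes on the right hand side of the above equality. Hence
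$\nu(1)+\dots+\nu(r)=0$, and $V$ is not faithful by Lemma \ref{index}b).
\end{proof}

\begin{cor}\label{heart}
Let $\cA$ be a smooth and proper DG algebra, and let $\cH$ be the heart of a
bounded t-structure on its perfect derived category. If some nonzero object
of $\cH$ has class zero in $K_0(\cA)$, then there is $E\in\cH$ such that
$\Def_{\cl}(E)$ is not linear. The stack $\fM$ is not \'etale locally a
quotient at $E$.
\end{cor}

\begin{proof}
We have $K(\cH)=K_0(\cH)=K_0(\cA)$, and objects of $\cH$ have no negative
self-extensions. Apply Theorem \ref{obstruction}, Lemma \ref{stack}a) and
Proposition \ref{linear}a).
\end{proof}

\subsection{Complexes on varieties}

\begin{theo}\label{varieties}
Let $X$ be a smooth complete variety of positive dimension. There is $E\in
D^b(X)$ without negative self-extensions such that $\Def_{\cl}(E)$ is not
linear. In particular, $\fM$ is not \'etale locally a quotient at $E$.
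\end{theo}

\begin{proof}
Choose a closed integral curve $C\subset X$, a very ample line bundle $L$ on
$C$, and two sections $s_0,s_1$ of $L$ without common zeros. The cokernels
$T_0,T_1$ of $s_0,s_1:\cO_C\to L$ are nonzero sheaves of finite length with
disjoint supports. Put
$$A_1=\cO_C,\quad A_2=L,\quad A_3=T_0,\quad A_4=T_1[-1],\qquad
E=\bigoplus_{i=1}^4A_i\otimes U.$$
The only possible negative extensions between the $A_i$ are
$$\Ext^{-1}(A_4,A_i)=\Hom(T_1,A_i),\qquad i=1,2,3.$$
They vanish, because $A_1,A_2$ are pure of dimension one and $T_0,T_1$ have
disjoint supports.

The two sections give exact triangles
$$A_1\to A_2\to A_3\to A_1[1],\qquad A_4\to A_1\to A_2\to A_4[1].$$
For any representation of $\Def_{\cl}(E)$, Theorem \ref{additivity} yields
$$\nu(2)=\nu(1)+\nu(3),\qquad\nu(1)=\nu(4)+\nu(2).$$
Thus $\nu(3)+\nu(4)=0$, and the representation is not faithful.
\end{proof}

\begin{cor}\label{P1}
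Let $X=\bbP^1$ and
$E=(\cO\oplus\cO(1)\oplus\cO_0\oplus\cO_\infty[-1])^{\oplus2}$.

a) The point $E$ has an open neighborhood in $\fM$ which is a smooth stack
of finite type with quasi-affine diagonal. This stack is not \'etale locally
a quotient at $E$.

b) There is a finite dimensional DG algebra $\cB$, with cohomology only in
degrees $0$ and $1$, such that $\Def_{\cl}(E)\simeq\MC_{\cl}(\cB)$.

c) The pseudo-functor $\Def_{\cl}(E)$ is not equivalent to any of those
listed in Proposition \ref{linear}. In particular, it is not the deformation
pseudo-functor of a coherent sheaf on a projective scheme, and $\cB$ is not
quasi-isomorphic to a DG algebra $\cC$ with $\cC^{-1}=0$ and
$\dim\cC^0<\infty$.
\end{cor}

\begin{proof}
This $E$ is the object of the previous proof for $C=X$ and $L=\cO(1)$. The
only possible extensions of degree at least two are
$\Ext^2(A_i,A_4)=\Ext^1(A_i,\cO_\infty)$ for $i\leq3$, and they vanish. So
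a) follows from Lemma \ref{stack}b) and Theorem \ref{varieties}.

The tilting bundle $\cO\oplus\cO(1)$ allows us to take for $\cA$ the path
algebra of the Kronecker quiver. Then $E$ is represented by a bounded
complex $P$ of finite dimensional projective modules, and b) holds for
$\cB=\End(P)$ by Theorem \ref{elo}b).

Part c) holds because $\Def_{\cl}(E)$ is not linear. For its last sentence
use Quot schemes and Theorem \ref{elo}a).
\end{proof}

\section{The converse for tilted hearts}

Let $\Lambda$ be a finite dimensional algebra of finite global dimension,
and let $\md\Lambda$ be the category of its finite dimensional modules. For
a torsion pair $(\cT,\cF)$ in $\md\Lambda$ let $\cH\subset D^b(\md\Lambda)$
be the tilted heart \cite{HRS}. It consists of the complexes $E$ with
$H^0(E)\in\cT$, $H^{-1}(E)\in\cF$ and no other cohomology.

We need the following known fact about spaces of matrices.

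\begin{lemma}\label{matrices}
Let $V_0,V_1$ be finite dimensional vector spaces and let
$\cL\subset\Hom(V_0,V_1)$ be a subspace. Assume that $\dim\cL V'\geq\dim V'$
for every subspace $V'\subset V_0$, where $\cL V'$ is the span of the images
of $V'$. Then for some $N\geq1$ the space $\cL\otimes\End(k^N)$ contains an
injective map $V_0\otimes k^N\to V_1\otimes k^N$.
\end{lemma}

\begin{proof}
For $\dim V_0=\dim V_1$ this is the description of the null cone of matrix
semi-invariants. It follows from King's criterion \cite{Ki} and from the
fact that semi-invariants are spanned by determinants \cite{DW}, \cite{DZ};
see \cite{IQS} for this formulation.

In general $d=\dim V_1-\dim V_0\geq0$. Replace $V_0$ by $V_0\oplus k^d$ and
$\cL$ by $\cL\oplus\Hom(k^d,V_1)$. The hypothesis is preserved, since a
subspace not contained in $V_0$ now has image $V_1$. An invertible map for
the new data restricts to an injective map for the old data.
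\end{proof}

The next lemma is a form of results of Fei \cite{Fe} and of Asai and Iyama
\cite{AI}. We include the short deduction.

\begin{lemma}\label{presentation}
Let $P_0,P_1\in\md\Lambda$ be projective, and put
$$\theta(M)=\dim\Hom(P_0,M)-\dim\Hom(P_1,M).$$
Let $F,T\in\md\Lambda$. Assume that $\theta\leq0$ on all submodules of $F$
and $\theta\geq0$ on all quotients of $T$. Then for some $N\geq1$ there is
$f:P_1^N\to P_0^N$ such that $\Hom(f,F)$ is injective and $\Hom(f,T)$ is
surjective.
\end{lemma}

\begin{proof}
Put $V_i=\Hom(P_i,F)$, and let $\cL$ be the image of $\Hom(P_1,P_0)$ in
$\Hom(V_0,V_1)$. For $V'\subset V_0$ let $F'\subset F$ be the image of the
evaluation map $V'\otimes P_0\to F$. Since $P_1$ is projective, every map
$P_1\to F'$ lifts to $V'\otimes P_0$. Hence $\cL V'=\Hom(P_1,F')$, and
$$\dim\cL V'=\dim\Hom(P_1,F')\geq\dim\Hom(P_0,F')\geq\dim V'.$$
By Lemma \ref{matrices} there are $N$ and $f$ with $\Hom(f,F)$ injective.

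For projective $P$ we have $\Hom(P,T)^*=\Hom_{\Lambda^{op}}(P^\vee,T^*)$,
where $P^\vee=\Hom(P,\Lambda)$. The submodules of $T^*$ are the duals of the
quotients of $T$. So the same argument over $\Lambda^{op}$, with
$P_1^\vee,P_0^\vee$ in place of $P_0,P_1$, gives $N'$ and $f'$ with
$\Hom(f',T)$ surjective.

Taking direct sums, we may assume that $N=N'$. The two conditions then
define nonempty open subsets of the vector space $\Hom(P_1^N,P_0^N)$, and
these subsets meet.
\end{proof}

\begin{theo}\label{criterion}
The following conditions are equivalent:

a) no two nonzero modules $T\in\cT$ and $F\in\cF$ have the same dimension
vector;

b) no nonzero object of $\cH$ has class zero in $K_0(\Lambda)$;

c) $\fM$ is Zariski locally a quotient at every $E\in\cH$;

d) $\fM$ is \'etale locally a quotient at every $E\in\cH$;

e) $\Def_{\cl}(E)$ is linear for every $E\in\cH$.
\end{theo}

\begin{proof}
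Conditions a) and b) are equivalent because $[E]=[H^0(E)]-[H^{-1}(E)]$.
Clearly c) implies d). Proposition \ref{linear}a) shows that d) implies e),
and Corollary \ref{heart} shows that e) implies b). It remains to deduce c)
from a).

\medskip

\noindent{\bf Exactness.} Let $S_1,\dots,S_r\in\cH$. We construct a perfect
complex $P$ such that each $\RHom(P,S_j)$ has cohomology only in degree
zero, and is nonzero if $S_j\neq0$.

Put $T=\bigoplus_jH^0(S_j)$ and $F=\bigoplus_jH^{-1}(S_j)$. Consider the
finite subset of $K_0(\Lambda)$ formed by the classes $[T']$ for nonzero
quotients $T'$ of $T$ and the classes $-[F']$ for nonzero submodules $F'$ of
$F$. The class $\cT$ is closed under sums and quotients, and $\cF$ is closed
under sums and submodules. So by a) no nonempty sum of elements of this
subset, repetitions allowed, is zero. Hence there is a homomorphism
$\theta:K_0(\Lambda)\to\bbZ$ which is strictly positive on the subset.

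Choose projective modules $P_0,P_1$ with
$\theta=\dim\Hom(P_0,-)-\dim\Hom(P_1,-)$. Let $P$ be the cone of a map $f$
given by Lemma \ref{presentation}. Then $\RHom(P,T)$ and $\RHom(P,F[1])$
have cohomology only in degree zero. The triangle
$$H^{-1}(S_j)[1]\to S_j\to H^0(S_j)\to H^{-1}(S_j)[2]$$
shows that the same is true for $\RHom(P,S_j)$. Its dimension is
$$N\big(\theta(H^0(S_j))-\theta(H^{-1}(S_j))\big),$$
which is positive if $S_j\neq0$.

\medskip

\noindent{\bf Faithfulness.} Let $E\in\cH$. Among the perfect complexes $P$
for which $\RHom(P,E)$ has cohomology only in degree zero, choose one such
that the kernel of
$$\Hom(E,E)\to\End_k(\Hom(P,E))$$
has the smallest dimension. Suppose that this kernel contains $g\neq0$.
Apply the first step to $E$ and to the kernel, image and cokernel of $g$ in
$\cH$, and call the resulting complex $P'$. The functor $\Hom(P',-)$
preserves the two short exact sequences formed by these objects. So the rank
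of $g$ on $\Hom(P',E)$ is $\dim\Hom(P',\operatorname{Im}g)>0$. Then $P\oplus
P'$ gives a smaller kernel, which is a contradiction.

Thus the kernel is zero, and Proposition \ref{frame} applies.
\end{proof}

\begin{example}
Let $\theta:K_0(\Lambda)\to{\mathbb R}$ be a homomorphism. Let $\cT$ consist
of the modules with $\theta>0$ on all nonzero quotients, and $\cF$ of those
with $\theta\leq0$ on all submodules. Then a) holds. So $\fM$ is Zariski
locally a quotient at every object of this heart, whatever its automorphism
group.
\end{example}

\begin{example}\label{orthogonal}
Let $T,F$ be nonzero modules with the same dimension vector and with
$\Hom(T,F)=0$. Then a) fails for the torsion pair generated by $T$.
\end{example}

\section{Quivers and toric varieties}

\subsection{Dynkin quivers}

\begin{theo}\label{dynkin}
Let $\Lambda$ be the path algebra of a finite connected quiver without
oriented cycles. The following conditions are equivalent:

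a) the quiver is Dynkin;

b) $\fM$ is Zariski locally a quotient at every point;

c) $\fM$ is \'etale locally a quotient at every point.
\end{theo}

\begin{proof}
Clearly b) implies c). A quiver which is not Dynkin has a subquiver of
extended Dynkin type. Take simple regular representations of this subquiver
from two different homogeneous tubes, and extend them by zero. They have the
same dimension vector, and there are no nonzero maps between them. So c)
fails by Example \ref{orthogonal}.

Assume that the quiver is Dynkin. By \cite{KV} (see also \cite{KY}) every
bounded t-structure on $D^b(\md\Lambda)$ comes from a silting object $P$.
Its heart consists of the objects $E$ for which $\RHom(P,E)$ has cohomology
only in degree zero, and $\Hom(P,-)$ identifies the heart with $\md\End(P)$.
By Proposition \ref{frame} it is enough to show that every $E\in\fM(k)$ lies
in the heart of a bounded t-structure.

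We use a tilting argument of the kind found in \cite{HW}. Assume that
$E\neq0$. Choose a bounded t-structure for which the interval $[a,b]$
spanned by the cohomology of $E$ is shortest. If $a<b$, then
$$\Hom(H^b(E),H^a(E))=\Ext^{a-b}(E,E)=0.$$
The heart has finite length, so $H^b(E)$ generates a torsion pair, and
$H^a(E)$ is torsion free for it. In the tilted t-structure the cohomology of
$E$ lies in $[a+1,b]$. This is a contradiction. So $a=b$, and $E$ lies in a
shift of the heart.
\end{proof}

\subsection{Sheaves on nonprojective varieties}

The obstruction also occurs for the standard t-structure, once the variety
is allowed to be nonprojective.

\begin{prop}\label{cycle}
Let $X$ be a smooth complete variety with $\CH_0(X)=\bbZ$. Assume that some
nonzero effective $1$-cycle on $X$ is rationally equivalent to zero. Then
there is a coherent sheaf $E$ on $X$ such that $\Def_{\cl}(E)$ is not
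linear.
\end{prop}

\begin{proof}
Write the cycle as $C_1+\dots+C_r$ with integral curves $C_j$, not
necessarily distinct. Filter $K_0(X)$ by the dimension of support. The map
from $d$-cycles to the $d$-th graded piece factors through $\CH_d(X)$
\cite[Example 15.1.5]{Fu}. Hence $\sum_j[\cO_{C_j}]$ is a combination of
classes of points, and all points have the same class. So
$\sum_j[\cO_{C_j}]=l[\cO_p]$, where $l\in\bbZ$ and $p$ is a smooth point of
$C_1$. The nonzero sheaf
$$\cO_{C_1}(-lp)\oplus\cO_{C_2}\oplus\dots\oplus\cO_{C_r}$$
has class zero, and Corollary \ref{heart} applies.
\end{proof}

\begin{theo}\label{toric}
A smooth complete toric variety $X$ is projective if and only if the stack
$\Coh(X)$ is \'etale locally a quotient at every point.
\end{theo}

\begin{proof}
If $X$ is projective, then $\Coh(X)$ is a union of open substacks which are
quotients of open subsets of Quot schemes.

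Assume that $X$ is not projective. A divisor on $X$ is ample if it has
positive degree on each of the finitely many invariant curves \cite[Theorem
6.3.13]{CLS}. There is no such divisor, so some nonzero effective
combination of invariant curves is numerically trivial. On a smooth complete
toric variety $\CH_0(X)=\bbZ$, and rational and numerical equivalence agree
\cite[Sections 10--12]{Da}. It remains to apply Propositions \ref{cycle} and
\ref{linear}a).
\end{proof}

\begin{example}
There are smooth complete toric threefolds which are not projective
\cite[Section 2.3]{Od}. For such a threefold, $\Coh(X)$ is a moduli stack
with affine diagonal which is not \'etale locally a quotient stack.
\end{example}

\end{document}
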